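\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
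\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{Silting modules and ring epimorphisms over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a hereditary ring, minimal silting modules are known to correspond bijectively to homological ring epimorphisms. We extend this correspondence to all rings. First, we determine the ring epimorphisms that arise from partial silting modules: they are the localisations at maps from finitely presented to finitely generated projective left modules. They include all right flat epimorphisms and all pseudoflat epimorphisms between finite dimensional algebras. We then show that they are parametrised by the silting modules satisfying a weak form of minimality.
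\end{abstract}

\section{Introduction}

Every partial silting module over a ring $A$ determines a ring epimorphism $A\to B$. This was shown by Angeleri H\"ugel, Marks and Vit\'oria in \cite{AMV2}, and the ring epimorphisms so obtained are now called silting. When $A$ is hereditary, the construction induces a bijection between minimal silting modules and homological ring epimorphisms (\cite[Theorem 5.8]{AMV2}). The purpose of this paper is to remove the hypothesis on $A$. Both sides of the bijection have to be adjusted: in general, a homological ring epimorphism need not be silting, and a silting ring epimorphism need not come from a minimal silting module.

Several parts of the picture are known. Silting ring epimorphisms are pseudoflat, that is, they satisfy $\Tor_1^A(B,B)=0$. Marks and \v{S}\v{t}ov\'\i\v{c}ek proved that all universal localisations are silting (\cite{MS2}), and \v{S}\v{t}ov\'\i\v{c}ek recently showed that the silting epimorphisms of a commutative ring are exactly the flat ones (\cite{St}). The map from minimal silting modules to ring epimorphisms was defined over any ring in \cite{AMV3}. Over a finite dimensional algebra it is injective on finite dimensional modules (\cite{MS1}), and it is a bijection onto the pseudoflat epimorphisms in the $\tau$-tilting finite case (\cite{AMV3}). In general, however, finite dimensional silting modules do not account for all pseudoflat epimorphisms with finite dimensional target (\cite{As}). Correspondences for the ring epimorphisms such that $B$ has a presilting presentation, or its dual has a precosilting copresentation, can be found in \cite{AC,AH2}.

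Our first result characterises the silting epimorphisms of an arbitrary ring (Theorem \ref{thm char}). A ring epimorphism $A\to B$ is silting if and only if the $B$-modules are the right $A$-modules $X$ for which $X\otimes_A-$ inverts a given set of maps $N\to P$ of left modules, with $N$ finitely presented and $P$ finitely generated projective. We call such ring epimorphisms finitary. Equivalently, the left $A$-module $B$ is a direct limit of finitely presented modules $Y$ such that $\Tor_1^A(B,Y)=0$ and $B\otimes_AY\to B$ is bijective.

This contains the two theorems from \cite{MS2,St} mentioned above. It also shows that, over any ring, right flat epimorphisms are silting, and so are pseudoflat epimorphisms $A\to B$ with $B$ finitely presented as a left $A$-module. Examples show that one cannot replace right flatness by left flatness, and that finite dimensional algebras can have pseudoflat epimorphisms which are not silting.

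We then turn to the parametrisation. We call a silting module $T$ weakly minimal if it has an approximation sequence $A\to T_0\to T_1\to0$ in which the trace of $T_1$ in $T_0$ is superfluous over $\End_A(T_0)$. Minimal silting modules have this property. We prove that, over every ring, weakly minimal silting modules correspond bijectively to finitary ring epimorphisms (Theorem \ref{thm bij}). For hereditary rings this is the bijection of \cite{AMV2}.

The one deep result that we use is that silting classes are of finite type (\cite{MS2,AH1}, based on \cite{BH}). Our construction of large maps between projective modules is inspired by Whitehead's construction of projective modules with a prescribed trace ideal (\cite{W}, see also \cite{HP}). The passage from these maps to a partial silting module follows \cite[Section 3]{MS2}.

Section 2 fixes notation and collects some facts on approximations. The characterisation of silting ring epimorphisms is proved in Section 3, and Section 4 contains applications and examples. Weakly minimal silting modules and the bijection are the subject of Section 5.

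\section{Preliminaries}

Let $A$ be a ring with unit. Modules are right modules unless we say otherwise, and $\Mod(A)$ is the category they form. Unadorned $\Hom$, $\Tor$ and $\otimes$ are taken over $A$. We write $(-)^*=\Hom(-,A)$ and $(-)^+=\Hom_\Z(-,\mathbb Q/\Z)$. The classes $\Add(M)$ and $\Gen(M)$ consist of the summands and of the quotients of direct sums of copies of $M$, respectively. We put $M^\circ=\Ker\Hom(M,-)$, and we denote by $\tau_M(X)$ the trace of $M$ in $X$. Classes of finitely presented modules, or of maps between them, are tacitly replaced by sets of representatives. Direct limits may be indexed by filtered categories.

\subsection{Silting modules}
For a set $\Omega$ of maps between projective modules, let $\Dcal_\Omega$ (respectively, $\Xcal_\Omega$) be the class of modules $X$ such that $\Hom(\omega,X)$ is surjective (respectively, bijective) for all $\omega$ in $\Omega$. A module $T$ with a projective presentation $\sigma$ is \textbf{partial silting} with respect to $\sigma$ if $\Dcal_\sigma$ is a torsion class containing $T$. It is \textbf{silting} if $\Dcal_\sigma=\Gen(T)$, and then $\Gen(T)$ is a \textbf{silting class}. It is \textbf{tilting} if $\Gen(T)=\Ker\Ext^1_A(T,-)$. Two silting modules are \textbf{equivalent} if they generate the same class, which happens if and only if they have the same additive closure.

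\begin{proposition}[{\cite[Section 3]{AMV1}}]\label{facts}
\begin{enumerate}
\item A silting module $T$ is tilting over $A/\Ann(T)$.
\item A silting module $T$ admits an \textbf{approximation sequence}, that is, an exact sequence $A\xrightarrow{\phi}T_0\to T_1\to0$ with $T_0,T_1$ in $\Add(T)$ and $\phi$ a left $\Add(T)$-approximation.
\item If $T_1$ is partial silting with respect to $\sigma$, then $\Gen(T_1)$ is a torsion class, and $T_1$ is a summand of a silting module $T$ with $\Gen(T)=\Dcal_\sigma$.
\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Theorem 6.3]{MS2}, \cite[Theorem 2.3]{AH1}}]\label{finite type}
The silting classes are precisely the classes $\Dcal_\Sigma$, where $\Sigma$ is a set of maps between finitely generated projective modules.
\end{theorem}

\subsection{Ring epimorphisms}
For a ring epimorphism $f\colon A\to B$, we identify $\Mod(B)$ with the full subcategory $\Xcal_B$ of $\Mod(A)$ given by the modules $X$ for which $X\to X\otimes B$ is bijective. This yields a bijection between epiclasses (that is, isomorphism classes under $A$) of ring epimorphisms and \textbf{bireflective} subcategories, the subcategories closed under kernels, cokernels, products and coproducts (\cite[Theorem 1.2]{GdP}). The class $\Xcal_B$ is closed under extensions if and only if $\Tor_1(B,B)=0$ (\cite[Theorem 4.8]{Sch}), and in this case $f$ is called \textbf{pseudoflat}. It is \textbf{homological} if $\Tor_i(B,B)=0$ for all $i>0$.

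If $T_1$ is partial silting with respect to $\sigma$, then $\Xcal_\sigma=\Dcal_\sigma\cap T_1^\circ$ is bireflective and closed under extensions (\cite[Proposition 3.3]{AMV2}). We say that $f$ is \textbf{silting} if $\Xcal_B$ has this form.

To any ring epimorphism $f\colon A\to B$ we attach the class $\Ucal_B$ of finitely presented \emph{left} $A$-modules $M$ with $B\otimes M=0$, and the torsion class
$$\Dcal_B=\{X\in\Mod(A)\mid X\otimes M=0\text{ for all }M\in\Ucal_B\}.$$

\begin{lemma}\label{DB}
The class $\Dcal_B$ is the smallest silting class containing $B$, and it contains $\Xcal_B$. Moreover, $\Dcal_B$ determines $\Ucal_B$.
\end{lemma}
\begin{proof}
If $\sigma$ is a map between finitely generated projective modules, then $\Hom(\sigma,X)\cong X\otimes\sigma^*$. Thus $X$ lies in $\Dcal_\sigma$ if and only if $X\otimes\Coker(\sigma^*)=0$. Every finitely presented left module has the form $\Coker(\sigma^*)$, so $\Dcal_B$ is the intersection of those $\Dcal_\sigma$ which contain $B$. Now apply Theorem \ref{finite type}. Since $B$ lies in $\Dcal_B$, so does every $B$-module, and $\Ucal_B$ consists of the finitely presented modules $M$ with $X\otimes M=0$ for all $X$ in $\Dcal_B$.
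\end{proof}

\subsection{Triangular maps}
We need an explicit form of the approximation technique of Eklof and Trlifaj \cite{ET}. Let $\Omega$ be a set of maps between projective modules and $\lambda$ an ordinal. A map
$$\kappa\colon\bigoplus_{\alpha<\lambda}P_\alpha\longrightarrow\bigoplus_{\alpha<\lambda}Q_\alpha$$
is \textbf{$\Omega$-triangular} if $\kappa(P_\alpha)\subseteq\bigoplus_{\beta\le\alpha}Q_\beta$ for all $\alpha$, and the components $\kappa_\alpha\colon P_\alpha\to Q_\alpha$, called the \textbf{cells}, lie in $\Omega$. For $F\subseteq\lambda$, write $P_F$ and $Q_F$ for the partial sums indexed by $F$. We call $F$ \textbf{closed} if $\kappa(P_F)\subseteq Q_F$. Then $\kappa$ restricts to a map $\kappa_F\colon P_F\to Q_F$. We denote its cokernel by $C_F$, and the induced map $C_F\to\Coker(\kappa)$ by $\iota_F$.

\begin{lemma}\label{triangular}
Let $\kappa$ be $\Omega$-triangular and let $F$ be closed.
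\begin{enumerate}
\item We have $\Dcal_\Omega\subseteq\Dcal_\kappa\subseteq\Dcal_{\kappa_F}$ and $\Xcal_\Omega\subseteq\Xcal_\kappa$.
\item Every map from $C_F$ to a module in $\Dcal_\Omega$ factors through $\iota_F$.
\item If all $P_\alpha$ are finitely generated, then every finite subset of $\lambda$ lies in a finite closed subset.
\end{enumerate}
\end{lemma}
\begin{proof}
For maps $g,h$ with values in a module $X$, the equation $g\kappa=h$ reads
$$g_\alpha\kappa_\alpha=h_\alpha-\sum_{\beta<\alpha}g_\beta\kappa_{\beta\alpha}\qquad(\alpha<\lambda).$$
This system can be solved for $g$ by transfinite recursion if $X$ lies in $\Dcal_\Omega$, and the solution is unique if $X$ lies in $\Xcal_\Omega$. The equations with $\alpha\in F$ involve only the $g_\beta$ with $\beta\in F$, and they say that $g|_{Q_F}\kappa_F=h|_{P_F}$. This gives (1). For (2), take $h=0$, prescribe $g$ on $Q_F$, and solve the remaining equations. Finally, unions of closed sets are closed, and transfinite induction shows that each $\alpha$ lies in a finite closed set under the hypothesis of (3).
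\end{proof}

\begin{lemma}\label{small object}
For every projective module $R$ there is a triangular map $\kappa$, with first cell $0\to R$ and all other cells in $\Omega$, such that $\Coker(\kappa)$ lies in $\Dcal_\Omega$. The map $\phi\colon R\to\Coker(\kappa)$ is a left $\Dcal_\Omega$-approximation. Deleting the first cell gives an $\Omega$-triangular presentation $\bar\kappa$ of $\Coker(\phi)$, and every map in $\Omega$ has the form $\bar\kappa_F$ for a closed set $F$.
\end{lemma}
\begin{proof}
Choose an infinite regular cardinal $\mu$ such that the domain of each map in $\Omega$ has fewer than $\mu$ generators. We build $\kappa$ in $\mu$ stages, starting with $0\to R$ and taking unions at limit stages. Suppose that the current stage has codomain $Q'$. For every $\omega\colon P\to Q$ in $\Omega$ and every $g\colon P\to Q'$, adjoin a copy of $P$ to the domain and a copy of $Q$ to the codomain, and map the new copy of $P$ by $\omega-g$.

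Any map $P\to\Coker(\kappa)$ lifts to a map $g$ into the codomain of some stage, and the corresponding cell extends it along $\omega$. So $\Coker(\kappa)$ lies in $\Dcal_\Omega$, and $\phi$ is an approximation by Lemma \ref{triangular}(2). Each cell adjoined in the first step forms a closed set for $\bar\kappa$.
\end{proof}

\begin{lemma}\label{summand}
Let $T$ be a silting module, and let $\Sigma$ be the set of all maps $\sigma$ between finitely generated projective modules such that $\Gen(T)\subseteq\Dcal_\sigma$. Then $\Gen(T)=\Dcal_\Sigma$, and every module in $\Add(T)$ is a summand of the cokernel of a $\Sigma$-triangular map.
\end{lemma}
\begin{proof}
The equality follows from Theorem \ref{finite type}. A module in $\Add(T)$ is a summand of $\Coker(\omega)$ for a map $\omega\colon P\to Q$ between projective modules with $\Gen(T)\subseteq\Dcal_\omega$. Adding to $\omega$ an identity map and a map $0\to Q'$, we may assume that $P$ and $Q$ are free. Apply Lemma \ref{small object} to $\Sigma$ and $R=P$. We get $\kappa'\colon P'\to P\oplus Q''$ and $\phi\colon P\to C'=\Coker(\kappa')$, with $C'$ in $\Gen(T)$. Consider
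$$\kappa\colon P\oplus P'\longrightarrow Q\oplus(P\oplus Q''),\qquad (p,p')\mapsto(\omega(p),\,(p,0)+\kappa'(p')).$$
This map is $\Sigma$-triangular. Its cells are copies of $0\to A$ indexed by a basis of $Q$, then copies of $\mathrm{id}_A$ indexed by a basis of $P$, and then the cells of $\kappa'$ other than the first. Its cokernel is the cokernel of $(\omega,\phi)\colon P\to Q\oplus C'$. Since $C'$ lies in $\Dcal_\omega$, the map $\phi$ factors through $\omega$. Hence $\Coker(\kappa)\cong\Coker(\omega)\oplus C'$.
\end{proof}

\section{A characterisation of silting ring epimorphisms}

In this section we fix a ring epimorphism $f\colon A\to B$. A map $v$ of left $A$-modules is a \textbf{$B$-isomorphism} if $B\otimes v$ is bijective.

\begin{definition}
A \textbf{test map} is a map $s\colon N\to P$ of left $A$-modules, where $N$ is finitely presented and $P$ is finitely generated projective. For a set $\Scal$ of test maps, let
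$$\Ycal_\Scal=\{X\in\Mod(A)\mid X\otimes s\text{ is bijective for all }s\in\Scal\}.$$
We say that $f$ is \textbf{finitary} if $\Xcal_B=\Ycal_\Scal$ for some $\Scal$.
\end{definition}

Let $\Wcal_B$ be the set of all test maps which are $B$-isomorphisms. It contains $M\to0$ for every $M$ in $\Ucal_B$, and so
\begin{equation}\label{inclusions}
\Xcal_B\subseteq\Ycal_{\Wcal_B}\subseteq\Dcal_B.
\end{equation}
If $\Xcal_B=\Ycal_\Scal$, then $\Scal\subseteq\Wcal_B$. Thus $f$ is finitary if and only if the first inclusion is an equality.

We say that a map $N'\to Y'$ \textbf{covers} a map $N\to Y$ if there are surjections $N'\to N$ and $Y'\to Y$ forming a commutative square with them.

\begin{lemma}\label{cover}
\begin{enumerate}
\item Let $Z\to Y$ be a surjection of left modules such that $Z$ is finitely presented over $A$ and $B\otimes Y$ is finitely presented over $B$. Then it factors through a $B$-isomorphism $Z/Z_0\to Y$ with $Z_0$ finitely generated.
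\item Let $v\colon N\to Y$ be a $B$-isomorphism of finitely presented left modules with $\Tor_1(B,Y)=0$. Then $v$ is covered by a map in $\Wcal_B$, and $X\otimes v$ is bijective for all $X$ in $\Ycal_{\Wcal_B}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The kernel of $B\otimes Z\to B\otimes Y$ is finitely generated, so it is generated by the images of finitely many elements of $\Ker(Z\to Y)$.

(2) Choose an exact sequence $0\to L\to P\to Y\to0$ with $P$ finitely generated projective. Pulling back along $v$, we get $0\to L\to E\to N\to0$ and a map $v'\colon E\to P$. The module $E$ is finitely generated. As $B\otimes L\to B\otimes P$ is injective, $v'$ is a $B$-isomorphism by the Five Lemma. By (1), there is a surjective $B$-isomorphism $q\colon N'\to E$ with $N'$ finitely presented. Then $v'q$ lies in $\Wcal_B$ and covers $v$. If $X\otimes v'q$ is bijective, then so is $X\otimes v'$, because $q$ is surjective. Since $v$ is a pushout of $v'$, also $X\otimes v$ is bijective.
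\end{proof}

We will use the following observation twice. Suppose that $w\colon N\to Z$ is a map of left modules such that $B\otimes w$ is injective. Then $B\otimes\mathrm{Im}(w)\to B\otimes Z$ is injective as well, and therefore
\begin{equation}\label{tor}
\Tor_1(B,Z)=0\quad\Longrightarrow\quad\Tor_1(B,\Coker(w))=0.
\end{equation}
The next lemma is a version of the orthogonal reflection construction (compare \cite[Section 1.C]{AR}).

\begin{lemma}\label{limit}
Let $f$ be finitary and let $Y_0$ be a finitely presented left module. Then $Y_0\to B\otimes Y_0$ is a direct limit of $B$-isomorphisms $Y_0\to Y$ with $Y$ finitely presented. If $\Tor_1(B,Y_0)=0$, these can be chosen with $\Tor_1(B,Y)=0$.
\end{lemma}
\begin{proof}
Let $\Ical$ be the category whose objects are the maps $Y_0\to Y$ that are finite compositions of pushouts of maps in $\Wcal_B$, and whose morphisms are all maps under $Y_0$. The objects of $\Ical$ are $B$-isomorphisms with finitely presented codomain. The pushout of $s\colon N\to P$ in $\Wcal_B$ along $N\to Y$ is the cokernel of a map $N\to Y\oplus P$ which is injective after applying $B\otimes-$. So the statement about $\Tor_1$ follows from \eqref{tor}.

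The category $\Ical$ is filtered. Indeed, two objects map to their pushout over $Y_0$. The difference of two morphisms $Y\to Y'$ factors through $M=\Coker(Y_0\to Y)$, which lies in $\Ucal_B$, and so they are coequalised by the pushout of $M\to0$ along $M\to Y'$.

Let $L$ be the direct limit of the modules $Y$, and let $s\colon N\to P$ be in $\Wcal_B$. Any map $N\to L$ factors through some $Y$, and forming a pushout we see that it factors through $s$. Likewise, any map $\Coker(s)\to L$ factors through some $Y$, and it vanishes because $\Coker(s)\to0$ lies in $\Wcal_B$. Hence $L^+\otimes s\cong\Hom(s,L)^+$ is bijective. As $f$ is finitary, $L^+$ is a $B$-module. Thus the character dual $\Hom(B,L^+)\to L^+$ of $L\to B\otimes L$ is bijective. We conclude that $L\cong B\otimes L\cong B\otimes Y_0$ under $Y_0$.
\end{proof}

\begin{lemma}\label{lift}
Let $f$ be finitary, $Z$ a finitely presented left $B$-module and $N$ a finitely presented left $A$-module. Then every $A$-linear map $N\to Z$ factors as $N\to Y\to Z$, where $Y$ is finitely presented and the induced map $B\otimes Y\to Z$ is bijective. If $Z$ is the cokernel of an injective $B$-linear map $B\otimes P\to B\otimes Q$, with $P$ and $Q$ finitely generated projective, then we can achieve $\Tor_1(B,Y)=0$.
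\end{lemma}
\begin{proof}
Write $Z$ as the cokernel of $\gamma\colon B\otimes P\to B\otimes Q$, with $P$ and $Q$ finitely generated projective. By Lemma \ref{limit}, the induced map $P\to B\otimes Q$ factors through a map $w\colon P\to Y'$, where $Y'$ is finitely presented, $\Tor_1(B,Y')=0$, and $B\otimes Y'\cong B\otimes Q$ identifies $B\otimes w$ with $\gamma$. Then $Y_0=\Coker(w)$ satisfies $B\otimes Y_0\cong Z$. If $\gamma$ is injective, then $\Tor_1(B,Y_0)=0$ by \eqref{tor}. Now apply Lemma \ref{limit} to $Y_0$.
\end{proof}

We can now compare the two notions. We begin by extracting test maps from a silting module.

\begin{proposition}\label{necessary}
Suppose that $\Xcal_B=\Gen(T)\cap T_1^\circ$ for a silting module $T$ and a module $T_1$ in $\Add(T)$. Then $f$ is finitary.
\end{proposition}
\begin{proof}
Take $\Sigma$ as in Lemma \ref{summand}. There are a $\Sigma$-triangular map $\kappa$ and an idempotent endomorphism $e$ of $C=\Coker(\kappa)$ with image $T_1$. Lift $1-e$ to an endomorphism $\delta=(\delta_P,\delta_Q)$ of the two-term complex $\kappa$.

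Fix an element $t$ of $T_1$. By Lemma \ref{triangular}(3), there are finite closed sets $F$ and $G$ such that $t$ lies in the image of $\iota_F$ and $\delta$ restricts to a morphism $\kappa_F\to\kappa_G$. The induced map $d\colon C_F\to C_G$ satisfies $\iota_Gd=(1-e)\iota_F$. Let $N$ be the pushout of
$$Q_F^*\xleftarrow{\ \delta_Q^*\ }Q_G^*\xrightarrow{\ \kappa_G^*\ }P_G^*.$$
The maps $\kappa_F^*$ and $\delta_P^*$ induce a test map $s\colon N\to P_F^*$.

Let $X$ be in $\Gen(T)$. Then $\Hom(\kappa_F,X)$ and $\Hom(\kappa_G,X)$ are surjective, with kernels $\Hom(C_F,X)$ and $\Hom(C_G,X)$. As $X\otimes-$ preserves pushouts, $X\otimes N$ is the quotient of $\Hom(Q_F,X)$ by the image of $\Hom(C_G,X)$, and $X\otimes s$ is induced by $\Hom(\kappa_F,X)$. Consequently,
\begin{equation}\label{test}
X\otimes s\text{ is bijective}\iff\text{every map }C_F\to X\text{ factors through }d.
\end{equation}
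By Lemma \ref{triangular}(2), every map $C_F\to B$ has the form $g\iota_F$ with $g\colon C\to B$. Since $\Hom(T_1,B)=0$, we have $ge=0$ and so $g\iota_F=g(1-e)\iota_F=g\iota_Gd$. Thus $s$ lies in $\Wcal_B$.

Now let $X$ be in $\Ycal_{\Wcal_B}$. By \eqref{inclusions} and Lemma \ref{DB}, it lies in $\Gen(T)$. Given $g\colon T_1\to X$, we infer from \eqref{test} and Lemma \ref{triangular}(2) that there is $h\colon C\to X$ with
$$ge\iota_F=h\iota_Gd=h(1-e)\iota_F.$$
Evaluating at a preimage of $t$ gives $g(t)=0$. As $t$ was arbitrary, $X$ lies in $T_1^\circ$, and hence in $\Xcal_B$.
\end{proof}

For the converse, it will be important later that the torsion class of the partial silting module can be prescribed.

\begin{proposition}\label{sufficient}
Let $f$ be finitary. Then there is a silting module $T=T_0\oplus T_1$ with $\Gen(T)=\Dcal_B$ and with an approximation sequence $A\to T_0\to T_1\to0$, such that $T_1$ is partial silting with respect to a presentation $\sigma$ satisfying $\Dcal_\sigma=\Dcal_B$ and $\Xcal_\sigma=\Xcal_B$.
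\end{proposition}
\begin{proof}
\textbf{Step 1: Covering by test maps.} Let $\rho\colon Q\to P$ be a map between finitely generated projective left modules such that $B\otimes\rho$ is surjective. We claim that $\rho$ is covered by a map in $\Wcal_B$. Let $Z$ be the cokernel of a section $B\otimes P\to B\otimes Q$ of $B\otimes\rho$. By Lemma \ref{lift}, the map $Q\to B\otimes Q\to Z$ factors through a map $g\colon Q\to Y$, where $Y$ is finitely presented, $B\otimes Y\cong Z$ and $\Tor_1(B,Y)=0$. Then $(\rho,g)\colon Q\to P\oplus Y$ is a $B$-isomorphism which covers $\rho$. The claim follows from Lemma \ref{cover}(2).

\textbf{Step 2: From a test map to a map between projective modules.} Fix $s_0$ in $\Wcal_B$. Given $s_n\colon N_n\to P_n$ in $\Wcal_B$, choose a surjection $Q_n\to N_n$ with $Q_n$ finitely generated projective, and let $\rho_n\colon Q_n\to P_n$ be its composition with $s_n$. By Step 1, there is $s_{n+1}$ in $\Wcal_B$ covering $\rho_n$. We obtain an inverse system of maps
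$$\cdots\longrightarrow s_2\longrightarrow\rho_1\longrightarrow s_1\longrightarrow\rho_0\longrightarrow s_0$$
in which all transition morphisms have surjective components. In particular, $Q_{n+1}\to Q_n$ and $P_{n+1}\to P_n$ split. Hence
$$\omega=\varinjlim\rho_n^*\colon\ \varinjlim P_n^*\longrightarrow\varinjlim Q_n^*$$
is a map between projective right modules. For every module $X$ we have
\begin{equation}\label{invlim}
\Hom(\omega,X)\cong\varprojlim(X\otimes\rho_n)\cong\varprojlim(X\otimes s_n).
\end{equation}
We claim the following.
\begin{itemize}
\item[(a)] $\Xcal_B\subseteq\Xcal_\omega$.
\item[(b)] If $X$ lies in $\Dcal_\omega$, then $X\otimes s_0$ is surjective.
\item[(c)] If $X$ lies in $\Dcal_B$, then $X$ lies in $\Dcal_\omega$, and $\Ker\Hom(\omega,X)$ maps onto $\Ker(X\otimes s_0)$.
\end{itemize}
Statement (a) is immediate from \eqref{invlim}, and (b) holds because $\varprojlim(X\otimes P_n)\to X\otimes P_0$ is surjective.

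For (c), let $E_n$ be the pullback of $N_n\to P_n\leftarrow P_{n+1}$. The exact sequence
$$0\to E_n\to N_n\oplus P_{n+1}\to P_n\to0$$
splits. So $E_n$ is finitely presented, and the pullback is preserved by all tensor functors. As $s_n$ is a $B$-isomorphism, so is $E_n\to P_{n+1}$. As $s_{n+1}$ is a $B$-isomorphism too, so is $N_{n+1}\to E_n$, and its cokernel lies in $\Ucal_B$. For $X$ in $\Dcal_B$, the map
$$X\otimes N_{n+1}\longrightarrow(X\otimes N_n)\times_{X\otimes P_n}(X\otimes P_{n+1})$$
is therefore surjective. Given $(p_n)$ in $\varprojlim(X\otimes P_n)$, it follows by induction that any preimage of $p_0$ in $X\otimes N_0$ extends to a preimage of $(p_n)$ in $\varprojlim(X\otimes N_n)$. A preimage of $p_0$ exists, since $\Coker(s_0)$ lies in $\Ucal_B$. This proves the first part of (c), and taking all $p_n=0$ proves the second.

\textbf{Step 3: Computing the two classes.} Let $\Omega$ contain one map $\omega$ as in Step 2 for each $s_0$ in $\Wcal_B$. By (c), we have $\Dcal_B\subseteq\Dcal_\Omega$. Step 1, applied to a presentation, shows that every module in $\Ucal_B$ is a quotient of $\Coker(s_0)$ for some $s_0$ in $\Wcal_B$. So (b) gives $\Dcal_\Omega=\Dcal_B$. If $X$ lies in $\Xcal_\Omega$, then (b) and (c) show that $X$ lies in $\Ycal_{\Wcal_B}=\Xcal_B$. Together with (a), this gives $\Xcal_\Omega=\Xcal_B$.

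\textbf{Step 4: The silting module.} Apply Lemma \ref{small object} to $\Omega$ and $R=A$. Put $T_0=\Coker(\kappa)$, $T_1=\Coker(\phi)$ and $\sigma=\bar\kappa$. Every map in $\Omega$ has the form $\sigma_F$, so Lemma \ref{triangular}(1) yields $\Dcal_\sigma=\Dcal_\Omega$ and $\Xcal_\Omega\subseteq\Xcal_\sigma$. Conversely, let $X$ be in $\Xcal_\sigma$ and $\omega$ in $\Omega$. By Lemma \ref{triangular}(2), every map $\Coker(\omega)\to X$ factors through $T_1$, so it vanishes. Thus $\Xcal_\sigma=\Xcal_\Omega$.

The torsion class $\Dcal_B$ contains $T_0$ and its quotient $T_1$, so $T_1$ is partial silting with respect to $\sigma$. Since $\phi$ is a left $\Dcal_B$-approximation of $A$, the module $T=T_0\oplus T_1$ generates $\Dcal_B$. Finally, $\Dcal_B\subseteq\Dcal_\kappa$ by Lemma \ref{triangular}(1). Hence $\Dcal_{\kappa\oplus\sigma}=\Dcal_B$, and $T$ is silting.
\end{proof}

We arrive at our first main result.

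\begin{theorem}\label{thm char}
Let $A$ be any ring. The following are equivalent for a ring epimorphism $f\colon A\to B$.
\begin{enumerate}
\item $f$ is silting.
\item $f$ is finitary.
\item The left $A$-module $B$ is a direct limit of finitely presented modules $Y$ such that $\Tor_1(B,Y)=0$ and $Y\to B$ is a $B$-isomorphism.
\item Every map from a finitely presented left $A$-module to $B$ factors through a $B$-isomorphism $Y\to B$ such that $Y$ is finitely presented and $\Tor_1(B,Y)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Propositions \ref{facts}(3) and \ref{necessary}, and (2)$\Rightarrow$(1) from Proposition \ref{sufficient}. Lemma \ref{limit} with $Y_0=A$ gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is clear.

Assume (4), and let $X$ be in $\Ycal_{\Wcal_B}$. Write $f$ as a direct limit of maps $A\to Z$ with $Z$ a finitely presented left module. Each $Z\to B$ factors through a map $Y\to B$ as in (4). The composition $A\to Z\to Y$ is a $B$-isomorphism, since $f$ is one, and so $X\to X\otimes Y$ is bijective by Lemma \ref{cover}(2). Every element of $X\otimes B$ comes from some $X\otimes Z$, hence from $X$. Every element of the kernel of $X\to X\otimes B$ vanishes in some $X\otimes Z$, hence is zero. So $X$ lies in $\Xcal_B$, proving (2).
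\end{proof}

\section{Applications and examples}

Recall that the \textbf{universal localisation} at a set $\Sigma$ of maps between finitely generated projective modules is the ring epimorphism corresponding to $\Xcal_\Sigma$ (\cite[Chapter 4]{Sch}).

\begin{corollary}\label{classes}
A ring epimorphism $f\colon A\to B$ is silting in each of the following cases.
\begin{enumerate}
\item $f$ is a universal localisation.
\item $B$ is flat as a right $A$-module.
\item $f$ is pseudoflat and $B$ is finitely presented as a left $A$-module.
\end{enumerate}
In particular, all pseudoflat epimorphisms between finite dimensional algebras are silting.
\end{corollary}
\begin{proof}
(1) We have $\Xcal_\Sigma=\Ycal_\Scal$ for $\Scal=\{\sigma^*\mid\sigma\in\Sigma\}$.

(2) We check condition (4) of Theorem \ref{thm char} for a map $Z\to B$. Adding a copy of $A$ to $Z$, we may assume that the image $Z'$ contains $1$. Then $B\otimes Z'\to B\otimes B\cong B$ is surjective, and it is injective by flatness. Lemma \ref{cover}(1) provides $Y=Z/Z_0$, and $\Tor_1(B,Y)=0$ by flatness again.

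(3) Take $Y=B$ in Theorem \ref{thm char}(4).
\end{proof}

\begin{remark}\label{commutative}
Case (1) is \cite[Theorem 6.7]{MS2}. For surjective $f$, case (3) is related to Whitehead's theorem; compare \cite[Example 4.2]{MS2}. For commutative $A$, case (2) is one half of the main theorem of \cite{St}.

The other half also follows quickly. Let $A$ be commutative and $f$ finitary. Then $B$ is commutative, being the target of an epimorphism from $A$. Let $\mathfrak q$ be a prime of $B$ lying over $\mathfrak p$. Every $s$ in $\Wcal_B$ becomes bijective over the residue field of $\mathfrak q$, hence over that of $\mathfrak p$. By Nakayama's Lemma, $s_{\mathfrak p}$ is surjective, so it splits, and its finitely generated kernel vanishes for the same reason. Thus $A_{\mathfrak p}$ lies in $\Xcal_B$, which gives $A_{\mathfrak p}\cong B_{\mathfrak p}\cong B_{\mathfrak q}$. So $f$ is flat.
\end{remark}

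As in \cite{AMV2}, we order epiclasses by inclusion of the categories $\Xcal_B$.

\begin{corollary}\label{closure}
Let $A$ be any ring.
\begin{enumerate}
\item The epiclasses of silting ring epimorphisms of $A$ form a complete lattice.
\item If $A\to B$ is a silting epimorphism and $A\to A'$ is a ring homomorphism, then the $A'$-modules whose restriction lies in $\Xcal_B$ correspond to a silting epimorphism of $A'$.
\item If $A\to B$ and $B\to C$ are silting epimorphisms, then so is their composition.
\end{enumerate}
\end{corollary}
\begin{proof}
Bireflective subcategories are closed under intersections and under preimages along restriction functors. An intersection of classes $\Ycal_\Scal$ is defined by the union of the sets $\Scal$, which gives (1). The preimage of $\Ycal_\Scal$ is defined by the test maps $A'\otimes s$, which gives (2).

For (3), let $\Wcal_C$ be formed over $A$, and let $X$ be in $\Ycal_{\Wcal_C}$. Since $\Wcal_B\subseteq\Wcal_C$, it is a $B$-module. Let $t$ be a test map over $B$ such that $C\otimes_Bt$ is bijective. We must show that $X\otimes_Bt$ is bijective, and we may assume that the codomain of $t$ is free. Two applications of Lemma \ref{lift} give $t\cong B\otimes v$ for a map $v\colon N\to Y$ of finitely presented left $A$-modules with $\Tor_1(B,Y)=0$. Take an exact sequence $0\to L\to P\to Y\to0$ with $P$ projective. It becomes split exact after applying $B\otimes-$, because $B\otimes Y$ is free. Hence it stays exact after applying $C\otimes-$, and $\Tor_1(C,Y)=0$. By Lemma \ref{cover}(2), applied to $A\to C$, the map $X\otimes v\cong X\otimes_Bt$ is bijective.
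\end{proof}

Over a field, being finitary can be expressed by a universal property. A ring homomorphism $A\to C$ is \textbf{$\Scal$-inverting} if $C\otimes s$ is bijective for all $s$ in $\Scal$.

\begin{corollary}\label{universal}
Let $A$ be an algebra over a field $\Kbb$. A ring epimorphism $f\colon A\to B$ is silting if and only if there is a set $\Scal$ of test maps such that $f$ is $\Scal$-inverting and every $\Scal$-inverting ring homomorphism factors through $f$.
\end{corollary}
\begin{proof}
Suppose that $\Xcal_B=\Ycal_\Scal$ and that $A\to C$ is $\Scal$-inverting. Then $C$ is a right $B$-module. The action of $B$ commutes with left multiplication by $C$, and so it gives the required homomorphism $B\to C$.

Conversely, assume the universal property. Clearly $\Xcal_B\subseteq\Ycal_\Scal$. For $X$ in $\Ycal_\Scal$, consider the action $A\to C=\End_\Kbb(X)^{op}$. As $\Hom_\Kbb(X,-)$ is exact, we have $C\otimes N\cong\Hom_\Kbb(X,X\otimes N)$ for all finitely presented $N$. So $A\to C$ is $\Scal$-inverting, and $X$ is a $B$-module.
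\end{proof}

\begin{corollary}\label{surjective}
Let $I$ be an ideal of $A$, and let $\Sigma_I$ be the set of square matrices over $A$ which are congruent to the identity modulo $I$. Then $A\to A/I$ is silting if and only if it is the universal localisation at $\Sigma_I$.
\end{corollary}
\begin{proof}
One direction is Corollary \ref{classes}(1). For the other, it suffices to show that $X\otimes s$ is bijective for all $X$ in $\Xcal_{\Sigma_I}$ and all $s\colon N\to P$ in $\Wcal_{A/I}$. We may assume that $P$ is free. Lift the inverse of $A/I\otimes s$ to a map $r\colon P\to N$. Then $sr$ is given by a matrix in $\Sigma_I$, so $X\otimes sr$ is bijective. The finitely generated module $M=\Coker(r)$ satisfies $IM=M$, and thus it is a quotient of the cokernel of a matrix in $\Sigma_I$. Therefore $X\otimes r$ is surjective, and the claim follows.
\end{proof}

For instance, if $A$ is a valuation domain with a non-zero idempotent maximal ideal $\mathfrak m$, we recover the known fact that the homological epimorphism $A\to A/\mathfrak m$ is not silting (compare \cite{St}). The next two examples concern the hypotheses in Corollary \ref{classes}.

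\begin{example}\label{asymmetric}
\textbf{A flat epimorphism which is silting on one side only.} Let $V=\Kbb[[t]]$, and put $t^mV=V$ for $m\le0$. For $c\in\Z$, let $B_c$ be the set of $\Kbb$-linear maps $g\colon V\to V$ such that $g(t^nV)\subseteq t^{n+c}V$ for all $n\ge0$. Then $B_cB_d\subseteq B_{c+d}$, so $B=\bigcup_cB_c$ is a ring. Its subring $A=\Kbb\oplus B_1$ is local with maximal ideal $\mathfrak m=B_1$, as one sees using geometric series. Multiplication by $t$ lies in $\mathfrak m$, and it has a left inverse $z$ in $B_{-1}$. In particular, $A\ne B$.

For every $b$ in $B$ there is $n$ with $t^nb\in A$, and $z^nt^n=1$. An inclusion of rings $A\subseteq B$ is a right flat epimorphism provided that, for each $b$ in $B$, there are finitely many $a_i\in A$ and $b_i\in B$ with $a_ib\in A$ and $\sum b_ia_i=1$ (\cite[Theorem XI.2.1]{Ste}, for the opposite rings). Thus $f\colon A\to B$ is a right flat epimorphism, and it is silting.

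On the other hand, $\mathfrak mB\ne B$, since the elements of $\mathfrak mB$ have image in $tV$. Hence $M\otimes B\ne0$ for every non-zero finitely generated right module $M$. Let $s$ be a map from a finitely presented to a finitely generated projective \emph{right} module such that $s\otimes B$ is bijective. Then $\Coker(s)=0$, so $s$ splits, and then $\Ker(s)=0$ as well. By Theorem \ref{thm char}, the left flat epimorphism $f^{op}\colon A^{op}\to B^{op}$ is not silting.
\end{example}

\begin{example}\label{fd}
\textbf{A pseudoflat epimorphism of a finite dimensional algebra which is not silting.} Consider the finitely presented algebra $R=\Kbb\langle x,y^{\pm1}\rangle/(yx-x^2y)$. The ideal $I$ generated by $x=y^{-1}x^2y$ is idempotent, so $R\to R/I$ is pseudoflat.

Let $O=\Kbb[t^a\mid a\in\Z[\frac12],\,a\ge0]$, and let $L=O[y^{\pm1};\theta]$ be the skew Laurent ring for the automorphism $\theta(t^a)=t^{2a}$. This is an Ore domain; denote its division ring of fractions by $Q$. Map $R$ to $L$ by $x\mapsto t$. For a non-zero column $v=\sum_ny^np_n$ over $L$, with columns $p_n$ over $O$, let $\nu(v)$ be the least exponent of $t$ occurring in the $p_n$. Left multiplication by a matrix $U$ over $I$ either kills $v$ or strictly increases $\nu(v)$. Hence $(1-U)v\ne0$ if $U$ is square. Clearing denominators on the right, we see that $1-U$ is invertible over $Q$. However, $I$ does not annihilate $Q$. By Corollary \ref{surjective}, applied to the module $M_n(Q)$, none of the maps $M_n(R)\to M_n(R/I)$ is silting.

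By \cite{NRS}, every finitely presented algebra has a matrix ring which is a universal localisation of a finite dimensional algebra. Let $\Lambda\to M_n(R)$ be such a localisation. The composition $\Lambda\to M_n(R/I)$ is pseudoflat, because closure under extensions is transitive. By Corollary \ref{closure}(2), it is not silting.
\end{example}

\section{Weakly minimal silting modules}

Following \cite[Definition 5.4]{AMV2}, a silting module $T$ is \textbf{minimal} if $A$ has a left $\Add(T)$-approximation $\phi\colon A\to T_0$ which is left minimal, meaning that every endomorphism $g$ of $T_0$ with $g\phi=\phi$ is invertible. For any left $\Add(T)$-approximation $\phi\colon A\to T_0$, the left $\End_A(T_0)$-module $T_0$ is generated by $\phi(1)$. Recall that a submodule $K$ of a module $M$ is \textbf{superfluous} if $K+U=M$ implies $U=M$.

\begin{definition}
An approximation sequence $A\to T_0\to T_1\to0$ of a silting module $T$ is \textbf{weakly minimal} if $\tau_{T_1}(T_0)$ is a superfluous $\End_A(T_0)$-submodule of $T_0$. We call $T$ \textbf{weakly minimal} if it has such a sequence.
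\end{definition}

\begin{lemma}\label{minimal}
If $\phi\colon A\to T_0$ is a minimal left $\Add(T)$-approximation, then $A\to T_0\to\Coker(\phi)\to0$ is a weakly minimal approximation sequence. So minimal silting modules are weakly minimal.
\end{lemma}
\begin{proof}
Take an approximation sequence $A\to T_0'\to T_1'\to0$. There are maps $T_0\to T_0'\to T_0$ under $A$, and their composition is invertible. Hence $T_1=\Coker(\phi)$ is a summand of $T_1'$, and it lies in $\Add(T)$.

Let $E=\End_A(T_0)$. The endomorphisms $g$ with $g\phi=0$ form a left ideal. For each of them $1-g$ is invertible, so this left ideal lies in the Jacobson radical $J$ of $E$. It contains all compositions of the projection $T_0\to T_1$ with a map $T_1\to T_0$. Therefore $\tau_{T_1}(T_0)\subseteq JT_0$, and this is superfluous in the cyclic $E$-module $T_0$ by Nakayama's Lemma.
\end{proof}

\begin{proposition}\label{assign}
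Let $T$ be a silting module with an approximation sequence $A\xrightarrow{\phi}T_0\to T_1\to0$. Then $\Gen(T)\cap T_1^\circ=\Xcal_B$ for a finitary ring epimorphism $A\to B$. If the sequence is weakly minimal, then $\Gen(T)=\Dcal_B$.
\end{proposition}
\begin{proof}
The kernel of $\phi$ is $\Ann(T)$. Over $\bar A=A/\Ann(T)$, the module $T$ is tilting and $0\to\bar A\to T_0\to T_1\to0$ is exact. An $\bar A$-module $X$ with $\Ext^1_{\bar A}(T_1,X)=0$ is thus generated by $T_0$, and we get $\Gen(T)=\Ker\Ext^1_{\bar A}(T_1,-)$. So $T_1$ is partial silting over $\bar A$ with respect to a monomorphic presentation. It follows that $\Gen(T)\cap T_1^\circ$ is bireflective in $\Mod(\bar A)$, and hence in $\Mod(A)$. The corresponding ring epimorphism $A\to B$ is finitary by Proposition \ref{necessary}. Moreover, $\Dcal_B\subseteq\Gen(T)$ by Lemma \ref{DB}.

Put $K=\tau_{T_1}(T_0)$. Since $\Gen(T_1)$ is a torsion class in $\Mod(\bar A)$, the module $T_0/K$ lies in $\Gen(T)\cap T_1^\circ=\Xcal_B$. Let $M$ be in $\Ucal_B$, with a presentation $A^m\to A^n\to M\to0$. The induced map $T_0^m\to T_0^n$ is $\End_A(T_0)$-linear, and it is surjective modulo $K^n$ because $(T_0/K)\otimes M=0$. If $K$ is superfluous in $T_0$, then $K^n$ is superfluous in $T_0^n$, and so $T_0\otimes M=0$. In this case $\Gen(T)=\Gen(T_0)\subseteq\Dcal_B$.
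\end{proof}

To see that the ring epimorphism does not depend on the choice of a weakly minimal sequence, we need the following fact.

\begin{proposition}\label{determined}
If $A\to B$ and $A\to C$ are finitary ring epimorphisms with $\Ucal_B=\Ucal_C$, then they lie in the same epiclass.
\end{proposition}
\begin{proof}
By symmetry, it suffices to show $\Wcal_B\subseteq\Wcal_C$. Let $s\colon N\to P$ be in $\Wcal_B$. Its cokernel lies in $\Ucal_B=\Ucal_C$, so $C\otimes s$ is a split epimorphism. Its kernel $Z$ is a summand of $C\otimes N$, and thus it is finitely presented over $C$. Apply Lemma \ref{lift} for $A\to C$ to the composition of $N\to C\otimes N$ with a projection onto $Z$. We obtain a map $g\colon N\to Y$, where $Y$ is finitely presented and $C\otimes Y\cong Z$, such that $(s,g)\colon N\to P\oplus Y$ is a $C$-isomorphism.

The cokernel of $(s,g)$ lies in $\Ucal_C=\Ucal_B$, so $B\otimes(s,g)$ is surjective. Since its first component $B\otimes s$ is injective, this forces $B\otimes Y=0$. Hence $Y$ lies in $\Ucal_B=\Ucal_C$, and $Z=0$.
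\end{proof}

Let $T$ be a weakly minimal silting module. We choose a weakly minimal approximation sequence $A\to T_0\to T_1\to0$, and we define the ring epimorphism $A\to B_T$ by
$$\Xcal_{B_T}=\Gen(T)\cap T_1^\circ.$$
By Lemma \ref{minimal}, this extends the assignment studied in \cite{AMV2,AMV3}. Here is our second main result.

\begin{theorem}\label{thm bij}
Let $A$ be any ring. The map $\alpha\colon T\mapsto(A\to B_T)$ is a bijection between
\begin{enumerate}
\item equivalence classes of weakly minimal silting $A$-modules;
\item epiclasses of finitary (equivalently, silting) ring epimorphisms $A\to B$.
\end{enumerate}
Its inverse sends $A\to B$ to a silting module generating $\Dcal_B$. Under this bijection, $T$ is tilting if and only if $B\otimes L\ne0$ for every non-zero finitely generated left ideal $L$ of $A$. In particular, $T$ is tilting whenever $A\to B$ is injective.
\end{theorem}
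\begin{proof}
By Proposition \ref{assign}, the ring epimorphism $A\to B_T$ is finitary and $\Gen(T)=\Dcal_{B_T}$. By Lemma \ref{DB} and Proposition \ref{determined}, its epiclass depends only on $\Gen(T)$. So $\alpha$ is well defined. The equality $\Gen(T)=\Dcal_{B_T}$ also shows that $\alpha$ is injective.

For surjectivity, let $A\to B$ be finitary, and take $T$ and $A\xrightarrow{\phi}T_0\to T_1\to0$ from Proposition \ref{sufficient}. Then $\Gen(T)=\Dcal_B$ and $\Gen(T)\cap T_1^\circ=\Xcal_B$. It remains to show that $K=\tau_{T_1}(T_0)$ is superfluous over $E=\End_A(T_0)$. Put $u=\phi(1)$. If $U$ is an $E$-submodule with $K+U=T_0$, then $U$ contains an element $v$ with $u-v\in K$. We prove that $Ev=T_0$.

By Lemma \ref{summand}, we can regard $T_0$ as a summand of $C=\Coker(\kappa)$, where $\kappa$ is $\Sigma$-triangular, the cells are maps between finitely generated projective modules, and $\Dcal_\Sigma=\Dcal_B$. Choose a finite closed set $F$ and an element $\tilde v$ of $Q_F$ mapping to $v$, and consider
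$$\sigma\colon P_F\oplus A\longrightarrow Q_F,\qquad(p,a)\mapsto\kappa_F(p)+\tilde va.$$
Let $X$ be in $\Dcal_B$. As $\Hom(\kappa_F,X)$ is surjective, $X$ lies in $\Dcal_\sigma$ if and only if each element of $X$ is the image of the class of $\tilde v$ under a map $C_F\to X$. By Lemma \ref{triangular}(2), this means that
\begin{equation}\label{eval}
\Hom(T_0,X)\longrightarrow X,\quad g\mapsto g(v),\quad\text{is surjective.}
\end{equation}
Every element of $B$ has the form $g(u)$ for some $g\colon T_0\to B$, and $g(u)=g(v)$ because $B$ lies in $T_1^\circ$. So \eqref{eval} holds for $X=B$, and the silting class $\Dcal_\sigma$ contains $B$. By Lemma \ref{DB}, it contains $\Dcal_B$. Hence \eqref{eval} holds for $X=T_0$, which says that $Ev=T_0$.

Finally, $T$ is tilting if and only if $A^+$ lies in $\Gen(T)$. Indeed, tilting classes contain the injective modules. Conversely, if $T$ generates $A^+$, then it is faithful, and it is tilting by Proposition \ref{facts}(1). Now $A^+\otimes M\cong\Hom(M,A)^+$ for finitely presented $M$. Thus $A^+$ lies in $\Dcal_B$ if and only if $\Hom(M,A)=0$ for all $M$ in $\Ucal_B$. By Lemma \ref{cover}(1), the images of maps $M\to A$ with $M$ in $\Ucal_B$ are exactly the finitely generated left ideals $L$ with $B\otimes L=0$. Such a left ideal maps to zero in $B$, which gives the last assertion.
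\end{proof}

In particular, over any ring, a minimal silting module is determined up to equivalence by its ring epimorphism. For three classes of rings, the theorem takes the following form.

\begin{corollary}
\begin{enumerate}
\item If $A$ is hereditary, then the weakly minimal silting modules are the minimal ones, the finitary ring epimorphisms are the homological ones, and $\alpha$ is the bijection of \cite[Theorem 5.8]{AMV2}.
\item If $A$ is commutative, then $\alpha$ is a bijection between equivalence classes of weakly minimal silting modules and epiclasses of flat ring epimorphisms.
\item If $A$ is a finite dimensional algebra, then every pseudoflat epimorphism $A\to B$ with $B$ finite dimensional comes from a weakly minimal silting module, which is unique up to equivalence.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Finitary epimorphisms are pseudoflat, so here they are homological. By \cite[Theorem 5.8]{AMV2}, every homological epimorphism has the form $\alpha(T)$ with $T$ minimal. The claim follows from Lemma \ref{minimal} and the injectivity of $\alpha$. For (2) and (3), use Corollary \ref{classes} and Remark \ref{commutative}.
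\end{proof}

The ring epimorphisms in (3) correspond to the functorially finite wide subcategories of finite dimensional modules (see \cite{AMV3}). By \cite{As}, the silting module cannot always be taken finite dimensional. Our last example shows that Theorem \ref{thm bij} fails for minimal silting modules, even for Ore localisations of commutative noetherian rings.

\begin{example}
Let $A$ be a commutative domain with field of fractions $Q$, and let $T$ be the weakly minimal tilting module corresponding to $A\to Q$. Then $\Gen(T)=\Dcal_Q$ is the class of divisible modules. Suppose that $\phi\colon A\to T_0$ is a minimal left $\Add(T)$-approximation. We use a familiar argument on divisible envelopes (compare \cite{BL}). For $0\ne a\in A$, choose $v$ in $T_0$ with $va=\phi(1)$, and an endomorphism $g$ with $g(\phi(1))=v$. Then $ag=ga$ fixes $\phi(1)$, so $a$ acts bijectively on $T_0$. Thus $Q$ is a summand of $T_0$, and it has projective dimension at most one. For $A=\mathbb C[x,y]$, however, the projective dimension of $Q$ is two (\cite{K}). So $T$ is not minimal, and by Theorem \ref{thm bij} no minimal silting module gives rise to $A\to Q$.
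\end{example}

We leave two questions open. We have no intrinsic description of the finitary ring epimorphisms whose silting module is minimal in the original sense, and we do not know whether Corollary \ref{universal} holds without a base field.

\end{document}
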